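\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Cur}{\mathcal{B}}
\newcommand{\Hes}{\mathcal{H}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\En}{\mathsf{En}}

\title{An $O(n^2)$ Relaxation Time for the Switch Chain\\ on Monotone Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

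\begin{document}
\maketitle

\begin{abstract}
We prove that the switch chain on the perfect matchings of any monotone bipartite graph with $n+n$ vertices has relaxation time $O(n^2)$.
This order is optimal.
Diaconis, Graham, and Holmes (2001) introduced the chain to sample permutations with restricted positions.
Dyer, Jerrum, and M\"uller (2017) proved that on monotone graphs it has relaxation time $O(n^6)$ and mixing time $O(n^7\log n)$.
Our bound reduces the mixing time to $O(n^3\log n)$, and to $O(n^2)$ from a warm start.

The proof starts from a Bochner inequality.
We bound its curvature term from below by the Hodge Laplacian of a graph on the edges of the current matching, which shows that the curvature is nonnegative.
To obtain a gap, we send a flow along the switches that remove a possible move, and we sum over the flow before applying Cauchy--Schwarz.
This replaces a factor of the maximum degree by an energy that we can bound with absolute constants.
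\end{abstract}

\section{Introduction}

Sampling a permutation with restricted positions is a basic task in statistics, where it underlies tests of independence for truncated data~\cite{EP99,DGH01}.
For a set of allowed cells $\Lambda\subseteq[n]\times[n]$, the goal is to sample uniformly from
\[
  \Omega:=\{\sigma\in S_n:(i,\sigma(i))\in\Lambda\text{ for every }i\}.
\]
This is the set of perfect matchings of the bipartite graph with edge set $\Lambda$.
We call $\Lambda$ \emph{monotone} if row $i$ of $\Lambda$ is an interval $[l(i),r(i)]$ and both $l$ and $r$ are nondecreasing.
The corresponding graphs are also known as bipartite permutation graphs.

Diaconis, Graham, and Holmes~\cite{DGH01} proposed the \emph{switch chain} for this task.
From $\sigma$, it picks $i,i'\in[n]$ independently and uniformly, and exchanges $\sigma(i)$ with $\sigma(i')$ if the result lies in $\Omega$.
They conjectured that the chain mixes rapidly under interval restrictions, with $n^2\log n$ as the expected number of steps.
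When the intervals are restricted on one side only, Hanlon~\cite{Han96} had computed the whole spectrum.
Matthews~\cite{Mat08} and Blumberg~\cite{Blu12} found non-monotone interval restrictions on which mixing is exponentially slow.
Dyer, Jerrum, and M\"uller~\cite{DJM17} then proved rapid mixing for all monotone graphs.
Their canonical paths give relaxation time $O(n^6)$ and mixing time $O(n^7\log n)$, and we know of no later improvement.

Here we determine the order of the worst-case relaxation time.

\begin{theorem}\label{thm:main}
For every monotone $\Lambda\subseteq[n]\times[n]$ with $|\Omega|\geq2$, the switch chain satisfies
\[
  \trel\leq300\,n^2.
\]
For every $n\geq2$, the monotone set $\Lambda=\{(i,j):|i-j|\leq1\}$ has $\trel\geq n^2/4$.
\end{theorem}

The theorem has the following consequences for sampling and estimation.
We write $\pi$ for the uniform distribution on $\Omega$.

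\begin{corollary}\label{cor:main}
Let $(X_t)$ be the switch chain on a monotone $\Lambda$, and let $0<\varepsilon<1$.
\begin{enumerate}[label=(\roman*)]
\item From every initial state, $\tmix(\varepsilon)=O\bigl(n^3\log n+n^2\log(1/\varepsilon)\bigr)$.
\item If the law $\mu$ of $X_0$ has $\chi^2(\mu\Vert\pi)\leq K$, then $X_t$ is within total variation distance $\varepsilon$ of $\pi$ for all $t\geq300n^2\log((1+K)/\varepsilon)$.
\item If $X_0\sim\pi$, then for every $f:\Omega\to\mathbb R$ and $T\geq1$,
\[
  \Var\left[\frac1T\sum_{t=0}^{T-1}f(X_t)\right]\leq\frac{600n^2}{T}\Var_\pi[f].
\]
\end{enumerate}
\end{corollary}

Part~(iii) covers a permutation test started at the observed data, which is stationary under the null hypothesis.
Part~(ii) gives the conjectured order $n^2\log n$ from every polynomially warm start.
We do not prove that order from the \emph{worst} initial state.
There our bound improves on~\cite{DJM17} by a factor $n^4$, and a factor $n$ remains.

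\subsection*{High-level contributions}

We adapt two ideas from the $\widetilde O(n^3)$-time algorithm for the permanent of Chen, Guo, Vigoda, and Yang~\cite{CGVY26}.
One is their Bochner identity, which separates the squares generated by commuting moves from a curvature matrix.
The other is the principle behind their routing energy: average over many routes first, and apply Cauchy--Schwarz afterwards.

\paragraph{The Bochner framework.}
Let $L$ be the Laplacian of the graph of switches and $\Dir=\langle f,Lf\rangle$.
It suffices to show $\Dir=O(\|Lf\|^2)$.
Expanding $\|Lf\|^2$ over pairs of switches gives
\[
  \|Lf\|^2\geq2\Hes+\Cur.
\]
Here $\Hes$ is a sum of squared second differences of $f$, and $\Cur$ is a sum of curvature forms, one for each matching.
In~\cite{CGVY26} the curvature matrix is block diagonal and visibly positive semidefinite.
Ours has large off-diagonal terms, which come from \emph{conflicts}: pairs of switches, each of which makes the other impossible.

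\paragraph{Curvature from a Hodge Laplacian.}
Join two edges of the current matching when they can be switched.
We show that the curvature form dominates the Hodge Laplacian of the clique complex of this graph, evaluated at the absolute gradient of $f$ (Lemma~\ref{lem:hodge}).
Hence $\Cur\geq0$, and a short argument already gives $\trel=O(n^4)$.
The curvature alone does not give more, since its least eigenvalue can be of order $n^{-2}$ (Remark~\ref{rem:critical}).

\paragraph{Energy instead of degree.}
A gradient with small curvature has almost no divergence at any edge $b$ of the matching.
A conflicting switch removes one term from the divergence at $b$ and changes the others only by second differences.
So the removed term is small too.
If we square this statement for each switch separately, the divergence at $b$ is charged once for every neighbor of $b$, and we lose a factor of the maximum degree.
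Instead, we put a flow on all these switches and sum first.
Inflow and outflow then largely cancel, and we pay only the squared norm of the net outflow.
This quantity plays the role that routing energy plays in~\cite{CGVY26}, and Lemma~\ref{lem:energy} bounds it independently of the degrees.

\paragraph{Related methods.}
Bochner identities for discrete chains go back to Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP06}, and grouping overlapping moves into triples is due to Caputo~\cite{Cap08}.
Conflict matrices appear in recent Bochner arguments for downward-closed families~\cite{GJM26,CL26}.
The formula we use for the Hodge Laplacian is classical; see Forman~\cite{For03}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:bochner} sets up the Bochner inequality and derives the $O(n^4)$ bound.
Section~\ref{sec:main} states three estimates and deduces the upper bound in Theorem~\ref{thm:main}.
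Two of them are proved in Section~\ref{sec:loose}, and the third in Section~\ref{sec:energy}.
Section~\ref{sec:mixing} proves the lower bound and Corollary~\ref{cor:main}.

\section{Markov chain preliminaries}\label{sec:prelim}

A \emph{state} is an element $\sigma\in\Omega$.
We identify it with its set of \emph{points} $(i,\sigma(i))$.
For cells $x=(x_1,x_2)$ and $y=(y_1,y_2)$, write $x<y$ if $x_1<y_1$ and $x_2<y_2$.
Let $\bx(x,y)$ be the smallest rectangle of cells that contains both.
Two points of a state form an \emph{inversion} if neither $x<y$ nor $y<x$.

We use monotonicity only through the following immediate consequence:
\begin{equation}\label{eq:rect}
  (i,j'),(i',j)\in\Lambda,\quad i\leq i',\quad j\leq j'
  \qquad\Longrightarrow\qquad
  [i,i']\times[j,j']\subseteq\Lambda.
\end{equation}
This property is preserved when we transpose the board, rotate it by a half turn, or restrict it to some of the rows and columns.

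\emph{Switching} two points $x,y$ replaces them by $(x_1,y_2)$ and $(y_1,x_2)$.
Call $x$ and $y$ \emph{adjacent} if both new cells lie in $\Lambda$.
By \eqref{eq:rect}, this holds exactly when $\bx(x,y)\subseteq\Lambda$.
In particular, the points of an inversion are always adjacent.
Switching an inversion increases $\sum_ii\sigma(i)$, so every state is connected to the identity by switches.

An \emph{up-pair} of $\sigma$ is a pair $e=(b,c)$ of adjacent points with $b<c$.
Write $\sigma^e$ for the result of switching it.
Every transition of the chain has the form $\{\sigma,\sigma^e\}$ for a unique state $\sigma$ and up-pair $e$.
We call $\sigma$ its \emph{lower end} and $\sigma^e$ its \emph{upper end}.

The transition matrix is $P=I-\frac2{n^2}L$, where
\[
  (Lf)(\sigma):=\sum_{\tau}\bigl(f(\sigma)-f(\tau)\bigr)
\]
and $\tau$ ranges over the states obtained from $\sigma$ by one switch.
The relaxation time $\trel$ is the inverse of the spectral gap of $P$.
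All norms and inner products use counting measure.

From now on, fix $f:\Omega\to\mathbb R$ and put
\[
  h_\sigma(e):=|f(\sigma^e)-f(\sigma)|,
  \qquad
  \Dir:=\langle f,Lf\rangle=\sum_{\sigma,e}h_\sigma(e)^2,
\]
where $e$ ranges over the up-pairs of $\sigma$.
Taking $f$ to be an eigenfunction gives the usual criterion:
\begin{equation}\label{eq:criterion}
  \text{if }\Dir\leq K\|Lf\|^2\text{ for every }f,\text{ then }\trel\leq Kn^2/2.
\end{equation}

\section{$O(n^4)$ relaxation time: The Bochner framework}\label{sec:bochner}

We first prove a weaker bound, which already improves on~\cite{DJM17} by a factor $n^2$.
The objects introduced here are used throughout the paper.

\subsection{Switches on three rows}

A \emph{fibre} is the set of states that agree with a given state outside three given rows.
Number these rows, and the three columns they use, by $1,2,3$ in increasing order.
A state of the fibre is then a permutation of $\{1,2,3\}$.
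In the next lemma, arrows point from the lower end of a transition to its upper end.

\begin{lemma}\label{lem:fibres}
If a fibre has at least three states, then $\Lambda$ contains all nine of its cells except possibly $(1,3)$ and $(3,1)$.
There are three cases.
\begin{enumerate}[label=(\roman*)]
\item \emph{Full.} No cell is missing, and the transitions form $K_{3,3}$.
\item \emph{Loose.} One cell is missing, and the transitions form a $4$-cycle.
If $(1,3)$ is missing, the cycle consists of $123\to213\to231$ and $123\to132\to231$.
The other case is its transpose.
\item \emph{Conflict.} Both cells are missing, and the transitions are $123\to213$ and $123\to132$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing inversions shows that the fibre contains $123$.
If $(1,2)$ is missing, then so is $(1,3)$ by \eqref{eq:rect}.
Row $1$ is then forced, and the fibre has at most two states.
If $(2,3)$ is missing, then again so is $(1,3)$, and column $3$ is forced.
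The cells $(2,1)$ and $(3,2)$ are symmetric.
Listing the permutations gives the three cases.
\end{proof}

Three points of a state span a full fibre exactly when they are pairwise adjacent.
This happens whenever two up-pairs share their larger point.
Indeed, if $(a,b)$ and $(a',b)$ are up-pairs, then the cells $(\min\{a_1,a_1'\},b_2)$ and $(b_1,\min\{a_2,a_2'\})$ lie in $\Lambda$, and \eqref{eq:rect} applies.
The same holds when two up-pairs share their smaller point.

Otherwise, two up-pairs with a common point have the form $(a,b)$ and $(b,c)$.
We then call $a<b<c$ a \emph{chain}.
The chain is \emph{full}, \emph{loose}, or a \emph{conflict} according to its fibre, that is, according to whether both, one, or neither of $(a_1,c_2)$ and $(c_1,a_2)$ lie in $\Lambda$.

\subsection{A Bochner inequality}

Two switches on disjoint pairs of rows commute, so they generate a $4$-cycle of transitions.
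We call such a cycle a \emph{disjoint square}.
A \emph{square} is a disjoint square or a loose fibre.
Every square has a unique \emph{bottom} state, which is the lower end of both its transitions in the square.

For a square $Q$, let $\Delta_Q$ be the alternating sum of $f$ around $Q$, and put
\[
  \Hes:=\sum_{\text{squares }Q}\Delta_Q^2.
\]
If $(\sigma,e)$ and $(\sigma',e')$ are opposite transitions of $Q$, then
\begin{equation}\label{eq:opposite}
  |h_\sigma(e)-h_{\sigma'}(e')|\leq|\Delta_Q|.
\end{equation}

Fix a state $\sigma$.
For an up-pair $e$, let $G_\sigma(e)$ be two plus the number of points adjacent to both points of $e$.
Define three symmetric matrices indexed by the up-pairs of $\sigma$:
\begin{itemize}
\item $D_\sigma$ is diagonal with entries $G_\sigma(e)$;
\item $C_\sigma(e,e')$ is $1$ if $e$ and $e'$ form a conflict, and $0$ otherwise;
\item $R_\sigma(e,e')$ is $1$ if $e$ and $e'$ form a loose chain, and $0$ otherwise.
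\end{itemize}
The \emph{curvature term} is
\[
  \Cur:=\sum_\sigma\Cur_\sigma,\qquad
  \Cur_\sigma:=\langle h_\sigma,(D_\sigma-C_\sigma)h_\sigma\rangle.
\]

\begin{proposition}\label{prop:bochner}
$\|Lf\|^2\geq2\Hes+\Cur$.
\end{proposition}

\begin{proof}
Expand $(Lf)(\sigma)^2$ over ordered pairs of switches at $\sigma$, and sum over $\sigma$.
The diagonal terms give $2\Dir$, since a transition has two ends.
A pair of distinct switches belongs to a unique disjoint square or, if the switches share a row, to a unique fibre with at least three states.
We group the cross terms accordingly.

Consider a square with values $f_{00},f_{10},f_{01},f_{11}$.
Put $\alpha_s=f_{1s}-f_{0s}$ and $\beta_s=f_{s1}-f_{s0}$.
Its four corners contribute
\[
  2(\alpha_0\beta_0-\alpha_0\beta_1-\alpha_1\beta_0+\alpha_1\beta_1)
  =2(\alpha_0-\alpha_1)(\beta_0-\beta_1)=2\Delta_Q^2.
\]

Consider a full fibre $F$, with Laplacian $L_F$ and Dirichlet form $\Dir_F$.
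Its cross terms sum to $\|L_Ff\|^2-2\Dir_F$.
The nonzero Laplacian eigenvalues of $K_{3,3}$ are $3$ and $6$, so this is at least $\Dir_F$.
The transition $(\sigma,e)$ lies in exactly $G_\sigma(e)-2$ full fibres.
Hence the diagonal terms and the full fibres together give at least $\sum_{\sigma,e}G_\sigma(e)h_\sigma(e)^2$.

Finally, a conflict fibre has cross terms only at its state $123$, which we call $\sigma$.
They sum to at least $-2h_\sigma(e)h_\sigma(e')$, where $e,e'$ are its two up-pairs.
\end{proof}

\subsection{The curvature and the Hodge Laplacian}

Fix $\sigma$ and drop it from the notation.
For a real vector $g$ indexed by the up-pairs, and for a point $x$, put
\[
  \dv g(x):=\sum_{c>x}g(x,c)-\sum_{a<x}g(a,x),
\]
where both sums range over up-pairs.

\begin{lemma}\label{lem:hodge}
For every real vector $g$,
\begin{equation}\label{eq:hodge}
  \langle g,(D-C-R)g\rangle\geq\|\dv g\|^2.
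\end{equation}
Moreover,
\begin{equation}\label{eq:three}
  \|\dv h\|^2\leq\Cur_\sigma,\qquad
  \|D^{-1/2}(D-C)h\|^2\leq2\Cur_\sigma,\qquad
  \|D^{-1/2}Rh\|^2\leq8\Cur_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ antisymmetrically to all ordered pairs of adjacent points, with value zero on inversions.
Then $\dv g(x)=\sum_yg(x,y)$.
For a triangle of pairwise adjacent points, put $\curl g(x,y,z):=g(x,y)+g(y,z)+g(z,x)$.
We expand
\[
  \|\dv g\|^2+\sum_{\text{triangles}}(\curl g)^2.
\]
The coefficient of $g(e)^2$ is $G(e)$.
Two up-pairs $\{x,y\}$ and $\{x,z\}$ contribute $2g(x,y)g(x,z)$ to the first sum.
If they lie in a triangle, the second sum cancels this term.
If they do not, they form a chain $a<x<c$ that is loose or a conflict, and their term is $-2g(a,x)g(x,c)$.
So the displayed expression equals $\langle g,(D-C-R)g\rangle$, which proves \eqref{eq:hodge}.

The matrices $C$ and $R$ have nonnegative entries.
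For $N\in\{C,C+R\}$, applying \eqref{eq:hodge} to $|g|$ therefore gives
\[
  |\langle g,Ng\rangle|\leq\langle|g|,(C+R)|g|\rangle\leq\langle g,Dg\rangle.
\]
Thus $0\preceq D-N\preceq2D$, and consequently
\[
  \|D^{-1/2}(D-N)h\|^2\leq2\langle h,(D-N)h\rangle.
\]
Since $h\geq0$, we have $\langle h,(D-C-R)h\rangle\leq\Cur_\sigma$.
This gives the first two bounds in \eqref{eq:three}, as well as $\|D^{-1/2}(D-C-R)h\|^2\leq2\Cur_\sigma$.
The third bound follows from the triangle inequality, because $Rh=(D-C)h-(D-C-R)h$.
\end{proof}

We can now prove the weaker bound.
Let $\Phi_t$ be the sum of $h(b,c)$ over the up-pairs with $b_1\leq t<c_1$.
Then $\Phi_t=\sum_{x:x_1\leq t}\dv h(x)$, so $\Phi_t^2\leq n\Cur_\sigma$.
Since $h\geq0$,
\[
  \sum_eh(e)^2\leq\sum_{t=1}^{n-1}\Phi_t^2\leq n^2\Cur_\sigma.
\]
Summing over $\sigma$ gives $\Dir\leq n^2\|Lf\|^2$, and \eqref{eq:criterion} gives $\trel\leq n^4/2$.

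\begin{remark}\label{rem:critical}
Let $\Lambda$ be tridiagonal and let $\sigma$ be the identity.
Then $D-C$ is the Dirichlet Laplacian of a path, whose least eigenvalue is of order $n^{-2}$.
A better bound must therefore use $\Hes$ as well.
\end{remark}

\section{$O(n^2)$ relaxation time: Using the second differences}\label{sec:main}

For an up-pair $e$ of $\sigma$, let $M_\sigma(e)\geq2$ be the number of points that belong to $e$ or are adjacent to a point of $e$.
Besides the $G_\sigma(e)$ points that belong to $e$ or are adjacent to both of its points, there are three kinds:
\begin{itemize}
\item $k_\sigma(e)$ points that extend $e$ to a conflict;
\item $\ell_\sigma(e)$ points that extend $e$ to a loose chain;
\item $v_\sigma(e)$ points that form an inversion with one point of $e$ and are not adjacent to the other.
\end{itemize}
By the discussion after Lemma~\ref{lem:fibres}, this list is complete, so $M=G+k+\ell+v$.
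We split the Dirichlet form in the same proportions:
\[
  \Dir=S_G+S_k+S_\ell+S_v,
  \qquad
  S_w:=\sum_{\sigma,e}\frac{w_\sigma(e)}{M_\sigma(e)}h_\sigma(e)^2
  \quad(w\in\{G,k,\ell,v\}).
\]
The last three parts obey the following bounds.

\begin{lemma}\label{lem:loose}
$S_\ell\leq8\Cur$.
\end{lemma}

\begin{lemma}\label{lem:inversion}
$S_v\leq2S_\ell+2\Hes$.
\end{lemma}

\begin{lemma}\label{lem:conflict}
$S_k\leq84\Cur+18\Hes$.
\end{lemma}

Lemmas~\ref{lem:loose} and~\ref{lem:inversion} are proved in Section~\ref{sec:loose}, and Lemma~\ref{lem:conflict} in Section~\ref{sec:energy}.
Together they give the theorem.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
It remains to bound $S_G$.
Writing $Dh=(D-C)h+Ch$ at each state gives
\[
  S_G=\sum_{\sigma,e}\frac{h(e)}{M(e)}\bigl((D-C)h\bigr)(e)
  +\sum_{\sigma}\sum_{e,e'}C(e,e')\frac{h(e)h(e')}{M(e)}.
\]
We have $G/M^2\leq1/2$.
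By Cauchy--Schwarz and \eqref{eq:three}, the first sum is at most $\sqrt{\Dir\Cur}$.

For the second sum, fix $e'$ and a point $x\in e'$ that has $m$ adjacent points.
At most $m$ up-pairs $e$ contain $x$, and each has $M(e)\geq m$.
Hence $\sum_eC(e,e')/M(e)\leq2$.
By Cauchy--Schwarz, the second sum is at most $\sqrt{2S_k\Dir}$.

Therefore $S_G\leq\Dir/2+\Cur+2S_k$, and the three lemmas give
\[
  \frac{\Dir}{2}\leq\Cur+3S_k+S_\ell+S_v\leq277\Cur+56\Hes.
\]
By Proposition~\ref{prop:bochner}, $\Dir\leq554\|Lf\|^2$.
The criterion \eqref{eq:criterion} completes the proof.
\end{proof}

\section{Proofs of the bounds for loose fibres}\label{sec:loose}

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
Fix $\sigma$.
If two up-pairs $e,e'$ share a point $x$, then every point counted by $G(e')$ equals $x$ or is adjacent to $x$.
So $G(e')\leq M(e)$.
Since $h\geq0$,
\[
  \|D^{-1/2}Rh\|^2
  \geq\sum_{e,e'}R(e,e')\frac{h(e)^2}{G(e')}
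  \geq\sum_e\frac{\ell(e)}{M(e)}h(e)^2.
\]
Apply \eqref{eq:three} and sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inversion}]
Let $e=(b,c)$ be an up-pair of $\sigma$, and let $x$ be a point counted by $v_\sigma(e)$.
In the fibre of $b,c,x$, the state $\sigma$ is the lower end of one transition and the upper end of another.
The fibre is not full, so by Lemma~\ref{lem:fibres} it is a loose square $Q$.

The transition of $Q$ opposite to $(\sigma,e)$ is $(\sigma',e')$, where $\sigma'$ is the bottom of $Q$.
The third point of the fibre in $\sigma'$ extends $e'$ to a loose chain.
This defines a bijection from the triples $(\sigma,e,x)$ counted by $v$ to the triples counted by $\ell$.
Each loose square accounts for two triples of each kind.

We claim that $M_{\sigma'}(e')\leq M_\sigma(e)$.
Both numbers count all three points of the fibre.
Let $y$ be any other point that is adjacent to a point $z$ of $e'$.
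The list in Lemma~\ref{lem:fibres}(ii) shows that $\bx(e')\subseteq\bx(e)$, so $z\in\bx(b,c)$.

Suppose that $y$ is adjacent to neither $b$ nor $c$.
Then $y$ forms no inversion with either of them.
If $y<b$, then $\bx(y,b)\subseteq\bx(y,z)\subseteq\Lambda$, which is impossible.
So $y>b$, and in the same way $y<c$.
But then $\bx(b,y)\subseteq\bx(b,c)\subseteq\Lambda$, a contradiction.
This proves the claim.

By the claim, \eqref{eq:opposite}, and $M\geq2$,
\[
  \frac{h_\sigma(e)^2}{M_\sigma(e)}\leq\frac{2h_{\sigma'}(e')^2}{M_{\sigma'}(e')}+\Delta_Q^2.
\]
Summing over $(\sigma,e,x)$ proves the lemma.
\end{proof}

\section{The conflict flow and its energy}\label{sec:energy}

A conflict $b<c<d$ enters $S_k$ through both of its up-pairs.
A half turn of the board exchanges their roles and preserves $\Cur$ and $\Hes$.
So Lemma~\ref{lem:conflict} follows once we show
\begin{equation}\label{eq:goal}
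  S:=\sum_\sigma\ \sum_{\text{conflicts }b<c<d\text{ in }\sigma}\frac{h_\sigma(b,c)^2}{M_\sigma(b,c)}
  \leq42\Cur+9\Hes.
\end{equation}

\subsection{The flow}

Fix a cell $b\in\Lambda$, and let $\Omega_b$ be the set of states that contain it.
Call a row $i>b_1$ \emph{near} if $(i,b_2)\in\Lambda$, and \emph{far} otherwise.
Call a column $j>b_2$ \emph{near} if $(b_1,j)\in\Lambda$, and \emph{far} otherwise.
By \eqref{eq:rect}, the near rows precede the far rows, and likewise for columns.

A \emph{$b$-transition} is a transition within $\Omega_b$ that uses one near row, one far row, one near column, and one far column.
Equivalently, it switches an up-pair $(c,d)$ of a state $\sigma\in\Omega_b$ in which $b<c<d$ is a conflict.
At its lower end, $c$ has a near row and a near column, and $d$ has a far row and a far column.
At its upper end, each of the two new points has one near and one far coordinate.

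\begin{definition}
The \emph{conflict flow} at $b$ sends
\[
  \omega_b(\sigma;c,d):=\frac{h_\sigma(b,c)}{M_\sigma(b,c)}
\]
units along each $b$-transition, from its lower end to its upper end.
Let $\psi_b(\sigma)$ be the outflow minus the inflow at $\sigma\in\Omega_b$.
The \emph{energy} is
\[
  \En:=\sum_{b\in\Lambda}\sum_{\sigma\in\Omega_b}\psi_b(\sigma)^2.
\]
\end{definition}

\begin{lemma}\label{lem:flow}
$S\leq\sqrt{\Cur\,\En}+2\sqrt{S\Hes}$.
\end{lemma}

\begin{lemma}\label{lem:energy}
$\En\leq19S+16S_\ell+14\Hes$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conflict}]
Lemmas~\ref{lem:loose} and~\ref{lem:energy} give $\En\leq19S+128\Cur+14\Hes$.
Hence, by Lemma~\ref{lem:flow},
\[
  S\leq19\Cur+\frac{\En}{76}+\frac S4+4\Hes
  \leq\frac S2+21\Cur+\frac92\Hes.
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Summing before Cauchy--Schwarz}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
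For $\sigma\in\Omega_b$, put $u_b(\sigma):=\dv h_\sigma(b)$.
Consider a $b$-transition from $\sigma$ to $\tau=\sigma^{(c,d)}$.
The point $d$ is not adjacent to $b$, and neither are the two new points, since each has a far coordinate.
So the up-pairs at $b$ in $\tau$ are those in $\sigma$, with $(b,c)$ removed.
Therefore
\begin{equation}\label{eq:removed}
  h_\sigma(b,c)=u_b(\sigma)-u_b(\tau)+\eta,
\end{equation}
where $\eta$ is a signed sum of the differences $h_\sigma(e)-h_\tau(e)$ over the other up-pairs $e$ at $b$.

There are at most $M_\sigma(b,c)$ such up-pairs.
Each of them generates, together with $(c,d)$, a disjoint square $Q(e)$ with bottom $\sigma$.
By \eqref{eq:opposite},
\[
  \frac{\eta^2}{M_\sigma(b,c)}\leq\sum_e\Delta_{Q(e)}^2.
\]
A disjoint square arises from at most four tuples $(b,\sigma,c,d,e)$: we choose which of its two up-pairs is $e$, and which point of $e$ is $b$.
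So the left-hand side, summed over all $b$ and all $b$-transitions, is at most $4\Hes$.

Now multiply \eqref{eq:removed} by $\omega_b(\sigma;c,d)$, and sum over all $b$ and all $b$-transitions.
The left-hand side sums to $S$.
By Cauchy--Schwarz, the terms with $\eta$ sum to at most $2\sqrt{S\Hes}$.
The remaining terms sum to
\[
  \sum_b\sum_{\sigma\in\Omega_b}u_b(\sigma)\psi_b(\sigma)
  \leq\Bigl(\sum_\sigma\|\dv h_\sigma\|^2\Bigr)^{1/2}\sqrt{\En}
  \leq\sqrt{\Cur\,\En},
\]
where the last step is \eqref{eq:three}.
\end{proof}

\subsection{Bounding the energy}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Expand $\psi_b(\sigma)^2$ over ordered pairs of $b$-transitions at $\sigma$.
Two such transitions either switch disjoint pairs of points or share a point.

The near and far coordinates of a point determine its role in any $b$-transition.
So two transitions that share a point both have $\sigma$ as their lower end, or both have it as their upper end.
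In particular, their product is nonnegative.
All such pairs, including the diagonal ones, contribute at most
\begin{equation}\label{eq:overlap}
  \sum_b\sum_{\sigma\in\Omega_b}\sum_{x\in\sigma}\Psi(b,\sigma,x)^2,
\end{equation}
where $\Psi(b,\sigma,x)$ is the total flow on the $b$-transitions at $\sigma$ that move $x$.
Steps~1 and~2 bound \eqref{eq:overlap}, and Step~3 treats the disjoint pairs.

\medskip
\emph{1. A shared point at the lower end.}
Suppose that both coordinates of $x=c$ are near.
There are at most $M(b,c)$ choices of $d$, so
\[
  \Psi^2=\Bigl(\sum_d\frac{h(b,c)}{M(b,c)}\Bigr)^2\leq\sum_d\frac{h(b,c)^2}{M(b,c)}.
\]
Suppose instead that both coordinates of $x=d$ are far.
Every $M(b,c)$ is at least the number of points adjacent to $b$, so $\sum_c1/M(b,c)\leq1$.
Cauchy--Schwarz gives
\[
  \Psi^2\leq\sum_c\frac{h(b,c)^2}{M(b,c)}.
\]
These two kinds of points contribute at most $2S$ to \eqref{eq:overlap}.

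\medskip
\emph{2. A shared point at the upper end.}
Let $x=(i,j)$ be a point of $\tau\in\Omega_b$ with $i$ near and $j$ far.
List the points of $\tau$ with a far row and a near column as $(i_p,j_p)$, where $j_1<j_2<\cdots$.
Each of them forms an inversion with $x$.
Switching it with $x$ gives a state $\sigma_p$ that contains $c_p:=(i,j_p)$ and $(i_p,j)$.
These are all the $b$-transitions at $\tau$ that move $x$.

Write $h_p:=h_{\sigma_p}(b,c_p)$ and $M_p:=M_{\sigma_p}(b,c_p)$.
Then
\begin{equation}\label{eq:upper}
  \Psi(b,\tau,x)^2\leq\sum_p\frac{h_p^2}{M_p^2}+\sum_{p<p'}\frac{h_p^2+h_{p'}^2}{M_pM_{p'}}.
\end{equation}
Each $b$-transition occurs once in the first sum as $(b,\tau,x)$ varies.
So the first sum contributes at most $S/2$ in total.

Now fix $p<p'$.
In $\sigma_{p'}$, the points $c_{p'}$ and $(i_p,j_p)$ form an inversion.
Let $\rho$ be the state obtained by switching them.
On the rows $i,i_p,i_{p'}$, the three states are as follows:
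\[
\begin{array}{c|ccc}
  \sigma_p&c_p=(i,j_p)&(i_p,j)&(i_{p'},j_{p'})\\
  \rho&c_p=(i,j_p)&z:=(i_p,j_{p'})&d:=(i_{p'},j)\\
  \sigma_{p'}&c_{p'}=(i,j_{p'})&(i_p,j_p)&d=(i_{p'},j)
\end{array}
\]
Put $\bar h:=h_\rho(b,c_p)$ and $\bar M:=M_\rho(b,c_p)$.
We compare both $h_p$ and $h_{p'}$ with $\bar h$.

\begin{itemize}
\item The states $\rho$ and $\sigma_p$ differ by switching $z$ and $d$.
This switch and $(b,c_p)$ generate a disjoint square $Q_1$, so $|h_p-\bar h|\leq|\Delta_{Q_1}|$.
Only two points change, so $\bar M\leq M_p+2\leq2M_p$.
\item The point $z$ has a far row and a near column, so $b<c_p<z$ is a loose chain of $\rho$.
In its square $Q_2$, the transition $(\sigma_{p'},(b,c_{p'}))$ is opposite to $(\rho,(b,c_p))$.
So $|h_{p'}-\bar h|\leq|\Delta_{Q_2}|$.
\end{itemize}
Using also $M_p,M_{p'}\geq2$, we obtain
\begin{equation}\label{eq:pair}
  \frac{h_p^2+h_{p'}^2}{M_pM_{p'}}
  \leq\frac{4\bar h^2+2\Delta_{Q_1}^2+2\Delta_{Q_2}^2}{M_pM_{p'}}
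  \leq\frac1{M_{p'}}\left(\frac{8\bar h^2}{\bar M}+\Delta_{Q_2}^2\right)+\frac12\Delta_{Q_1}^2.
\end{equation}

We next count how often each term is used.
The tuple $(b,\tau,x,p,p')$ is determined by $(\rho,b,c_p,z,d)$.
The loose chain $(\rho,b,c_p,z)$ already determines $\sigma_{p'}$ and $c_{p'}$.
Since $d$ is adjacent to $c_{p'}$ in $\sigma_{p'}$, there are at most $M_{p'}$ choices of $d$.
So the first term on the right of \eqref{eq:pair} sums to at most $8S_\ell+\Hes$.

A disjoint square occurs as $Q_1$ at most four times.
There are two choices for which of its switches is $(b,c_p)$, and then two choices for $\rho$.
The point $z$ is then determined, because its column is near and that of $d$ is far.
So the last term of \eqref{eq:pair} sums to at most $2\Hes$.

Thus the points with a near row and a far column contribute at most $S/2+8S_\ell+3\Hes$.
Transposing the board gives the same bound for the points with a far row and a near column.
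Step~2 contributes at most $S+16S_\ell+6\Hes$ in total.

\medskip
\emph{3. Disjoint pairs.}
Whether a transition within $\Omega_b$ is a $b$-transition depends only on its rows and columns.
So two disjoint $b$-transitions generate a square whose four sides are all $b$-transitions.
Let $\sigma$ be its bottom, with up-pairs $e=(c,d)$ and $e'=(c',d')$.
Put
\[
  X:=\omega_b(\sigma;e)-\omega_b(\sigma^{e'};e),\qquad
  X':=\omega_b(\sigma;e')-\omega_b(\sigma^{e};e').
\]
As in the proof of Proposition~\ref{prop:bochner}, the four corners together contribute $2XX'$.
With $M:=M_\sigma(b,c)$ and $M':=M_\sigma(b,c')$, we have
\[
  2XX'\leq\frac{M}{M'}X^2+\frac{M'}{M}X'^2.
\]
It is therefore enough to sum $(M/M')X^2$ over $b$, $\sigma$, and ordered pairs $(e,e')$.

Let $Q$ be the disjoint square generated by $(b,c)$ and $e'$ at $\sigma$.
Switching $e'$ changes $h(b,c)$ by at most $|\Delta_Q|$.
It changes $M$ by at most two, to a value that is at least $M/2$.
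Hence
\[
  |X|\leq\frac{2|\Delta_Q|}{M}+\frac{4h_\sigma(b,c)}{M^2},
  \qquad
  \frac M{M'}X^2\leq\frac{8\Delta_Q^2}{MM'}+\frac{32\,h_\sigma(b,c)^2}{M^3M'}.
\]

For the first term, there are at most $M$ choices of $d$, and $M'\geq2$.
Each square $Q$ arises from at most two tuples $(b,\sigma,c,e')$.
So the first term sums to at most $8\Hes$.

For the second term, there are at most $M'$ choices of $d'$ for each $c'$.
There are at most $M$ choices of $c'$, because $c'$ is adjacent to $b$.
So $\sum_{e'}1/M'\leq M$, and the second term sums to at most
\[
  \sum_{b,\sigma,c,d}\frac{32\,h_\sigma(b,c)^2}{M^2}\leq16S.
\]

Adding the three steps gives
\[
  \En\leq2S+(S+16S_\ell+6\Hes)+(16S+8\Hes)=19S+16S_\ell+14\Hes.\qedhere
\]
\end{proof}

\section{Proofs of the lower bound and the mixing guarantees}\label{sec:mixing}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\Lambda$ be tridiagonal, let $f$ be the indicator of the event $\sigma(1)=2$, and put $p:=\pi(f=1)$.
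A state with $\sigma(1)=2$ has $\sigma(2)=1$.
Exactly one switch at such a state changes $f$, namely the switch of rows $1$ and $2$.
This switch is an injection into $\{f=0\}$, so $0<p\leq1/2$.
The Rayleigh quotient of $f-p$ for $L$ is
\[
  \frac{p}{p(1-p)}\leq2.
\]
Hence the spectral gap of $P$ is at most $4/n^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $|\Omega|\geq2$.
Put $\gamma:=1/(300n^2)$.
The chain holds with probability at least $1/n$, so every eigenvalue of $P$ is at least $-1+2/n$.
Together with Theorem~\ref{thm:main}, this shows that $P$ has norm at most $1-\gamma$ on functions of mean zero.

Applying this to $\mu/\pi-1$ and using Cauchy--Schwarz gives
\[
  \|\mu P^t-\pi\|_{\mathrm{TV}}\leq\tfrac12e^{-\gamma t}\sqrt{\chi^2(\mu\Vert\pi)},
\]
which proves~(ii).
A point mass has $\chi^2(\mu\Vert\pi)\leq|\Omega|\leq n!$, which gives~(i).
For~(iii), the covariance of $f(X_s)$ and $f(X_t)$ is at most $(1-\gamma)^{|s-t|}\Var_\pi[f]$.
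These covariances sum to at most $(2T/\gamma)\Var_\pi[f]$, and we divide by $T^2$.
\end{proof}

\end{document}
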